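\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\N}{{\bf N}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\vep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A factorization method for inverse acoustic scattering by a globally rough interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an unbounded rough interface from time-harmonic near-field data, with point sources and receivers on one bounded piece of a line or plane above it. The interface is the graph of an arbitrary bounded, uniformly continuous function and need not be flat at infinity. We prove that a point lies below the interface if and only if the free-space fundamental solution centered there passes a Picard test. The test uses the near-field operator and an explicit, arbitrarily small correction. It holds for all wavenumbers, in two and three dimensions, and also for sound-soft surfaces. For Lipschitz interfaces in two dimensions we obtain a logarithmic convergence rate for noisy data, and we show that a logarithmic rate is unavoidable.
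\end{abstract}

\section{Introduction}

Consider two homogeneous media separated by an unbounded rough interface, which is to be found from waves emitted and recorded above it. Problems of this type arise in ground-penetrating radar, sea-floor mapping and optical surface inspection. There the aperture is finite, and the surface is seldom flat outside the region of interest.

More specifically, the interface is a bounded graph in $\R^2$ or $\R^3$, and the field solves the Helmholtz equation with wavenumber $\kappa_1$ above it and $\kappa_2\ne\kappa_1$ below it. We also treat a sound-soft surface. The forward problems have been analyzed by integral equations \cite{CZ99,WY} and by variational methods \cite{CM05,LR10}.

Our concern is the inverse problem at a fixed frequency. Point-source data on a segment are known to determine a globally rough interface uniquely \cite{LZ,WY}, and direct imaging methods have been proposed in \cite{LZZ,LLZ}. The linear sampling method (LSM) has been justified for local perturbations of a plane, starting with the sound-soft case \cite{DLLY}. Li, Yang and Zhang \cite{LYZ1} treated a penetrable $C^{2,\alpha}$ interface in $\R^2$ that is flat outside a bounded interval. They subtract the Green function of an auxiliary interface from the data. Assuming that $\kappa_1^2$ is not a transmission eigenvalue, they prove that the resulting near-field equation has approximate solutions whose norms blow up at the interface. As usual for the LSM, the theorem does not say how to compute these particular solutions. In \cite{LYZ2} they allowed Lipschitz local perturbations and buried obstacles, again under eigenvalue conditions. An exact range test is provided by Kirsch's factorization method \cite{KG}. Lechleiter \cite{Le} extended it to globally rough sound-soft surfaces under the restriction $\kappa_1f_+<\sqrt2$, where $f_+$ is the amplitude of the surface. Both the removal of this restriction and the treatment of non-locally rough interfaces are stated as open problems in \cite{LYZ1}. We know of no later solution of either.

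In this paper we give a range test that covers both situations. Let $\N$ be the near-field operator on the measurement set $\Sigma$, and let $\PP$ be the integral operator on $\Sigma$ with kernel $\alpha e^{x\cdot y}$, where $\alpha>0$ is arbitrary. Put
\[
\N_\#:=|\PP+\sigma\re\N|+\PP,
\]
where $\sigma={\rm sign}(\kappa_2-\kappa_1)$, or $\sigma=-1$ for a sound-soft surface. Our main result, Theorem \ref{main}, states that $z$ lies below the interface exactly when the free-space fundamental solution $\Phi(\cdot,z)|_\Sigma$ belongs to ${\rm Range}(\N_\#^{1/2})$. The profile need only be bounded and uniformly continuous. No wavenumber is excluded and no auxiliary Green function is used. The sign $\sigma$ can be read from the data, and unknown buried objects do not affect the test. The price is the correction $\PP$, so for sound-soft surfaces our operator is not the one in \cite{Le}. We show that the variational form of the test fails without a correction of infinite rank, even for a plane.

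There are two obstacles to the classical argument. The operator $\N$ lacks a symmetric factorization, and the lower-order terms are not compact on an unbounded surface. We prove that both defects are controlled by finitely many low frequencies of the source density, in the sense of a bounded frequency band. The operator $\PP$ absorbs every such band, and it creates no false positives because ${\rm Range}(\PP^{1/2})$ consists of entire functions. The idea of adding a known operator to the data is due to Kirsch and Liu \cite{KL}, who used an artificial obstacle inside a bounded scatterer; see also \cite{Fu}. Inequalities valid up to finitely many eigenvalues also underlie the monotonicity method \cite{HPS}. For bounded scatterers, other remedies for the lack of symmetry are given in \cite{HYZZ,AH}.

The paper proceeds as follows. Section \ref{sec2} formulates the forward problem and derives a representation of $\N$. Section \ref{sec3} proves the range test. Section \ref{sec4} gives a convergence rate for noisy data and a stability estimate.

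\section{The mathematical model}\label{sec2}

Let $d\in\{2,3\}$ and write $x=(x',x_d)$. The interface is $\G=\{x_d=f(x')\}$, where $f$ is uniformly continuous and
\begin{equation}\label{f}
-\ell<f(x')\le -b\qquad\text{for some constants }0<b<\ell .
\end{equation}
The origin has been chosen so that the measurement plane is $\G_0=\{x_d=0\}$. The measurement set $\Sigma$ is any nonempty, bounded, relatively open subset of $\G_0$. Let $\Om_1$ and $\Om_2$ be the open sets above and below $\G$, and let $\Phi(x,y)$ be the radiating fundamental solution with wavenumber $\kappa_1>0$. We consider two cases.
\begin{itemize}
\item[(P)] The field solves $\Delta u+\kappa^2u=-\delta_y$ in $\R^d$, with $\kappa=\kappa_j>0$ in $\Om_j$ and $q:=\kappa_2^2-\kappa_1^2\neq0$. We put $\sigma={\rm sign}\,q$.
\item[(D)] The field solves $\Delta u+\kappa_1^2u=-\delta_y$ in $\Om_1$ and vanishes on $\G$. We put $\sigma=-1$ and $\kappa\equiv\kappa_1$.
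\end{itemize}

A hat denotes the unitary Fourier transform in $x'$, and $\beta_j(\xi)=(\kappa_j^2-|\xi|^2)^{1/2}$ with $\re\beta_j,\im\beta_j\ge0$. Let $\ell_0=\ell+4$ and $S=\{|x_d|<\ell_0\}$. We impose the usual angular spectrum radiation condition: $\hat u(\xi,x_d)$ is a multiple of $e^{\ii\beta_1x_d}$ above $S$ and of $e^{-\ii\beta_2x_d}$ below $S$. Let $V=H^1(S)$ in case (P). In case (D) let $V=\{\phi|_S:\phi\in H^1_0(\Om_1)\}$, with functions extended by zero. The problem is then described by the form
\begin{align*}
a(u,\phi)={}&\int_S(\nabla u\cdot\nabla\ov\phi-\kappa^2u\ov\phi)\,dx
-\ii\int\beta_1\hat u(\xi,\ell_0)\ov{\hat\phi(\xi,\ell_0)}\,d\xi\\
&-\ii\int\beta_2\hat u(\xi,-\ell_0)\ov{\hat\phi(\xi,-\ell_0)}\,d\xi ,
\end{align*}
whose last term is absent in case (D). We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $(\cdot,\cdot)_1$ and $\|\cdot\|_1$ for those of $H^1(\R^d)$. The space of bounded antilinear functionals on $V$ is $V^*$.

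\begin{theorem}\label{wp}
For every $F\in V^*$ there is a unique $\cG F\in V$ with $a(\cG F,\cdot)=F$, and $\cG$ is bounded. In case (P) its norm is bounded in terms of $\kappa_1,\kappa_2,\ell$.
\end{theorem}

\begin{proof}
Chandler-Wilde and Monk \cite{CM05} prove this for the Dirichlet problem, for $d=2,3$ and every wavenumber, in any domain that lies between two upper half-spaces and is mapped into itself by upward translations. This covers (D). For (P) we adapt their argument; compare \cite{LR10}.

Let $a(u,\phi)=(\mu,\phi)$ for all $\phi\in V$, with $\mu\in L^2(S)$. After extension by the radiation condition, $\Delta u$ is in $L^2$ of every slab, so $u\in H^2(S)$. Put $I_\pm=\int_{x_d=\pm\ell_0}(|\pa_du|^2-|\nabla'u|^2+\kappa^2|u|^2)\,dx'$. Then $I_+=2\int_{|\xi|<\kappa_1}\beta_1^2|\hat u(\xi,\ell_0)|^2d\xi$, and similarly for $I_-$. The real and imaginary parts of $a(u,u)=(\mu,u)$ give
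\begin{equation}\label{energy}
I_0:=\int_S(|\nabla u|^2-\kappa^2|u|^2)\,dx\le\|\mu\|\|u\|,\qquad 0\le I_\pm\le C\|\mu\|\|u\|.
\end{equation}
Choose $\omega(x_d)=x_d+c_0$ with $-q\omega\ge1$ on $[-\ell_0,\ell_0]$. Multiplying the equation by $2\omega\pa_d\ov u$ and integrating, we find
\begin{align*}
2\|\pa_du\|^2&-q\int\omega(f(x'))|u(x',f(x'))|^2dx'\\
&=\omega(\ell_0)I_+-\omega(-\ell_0)I_-+I_0+2\re(\mu,\omega\pa_du).
\end{align*}
The term containing $\kappa^2$ was integrated on each vertical line, so no smoothness of $f$ is needed. The left side dominates $c\|u\|^2$ by Poincar\'e's inequality on these lines. With \eqref{energy} we get $\|u\|_V\le C\|\mu\|$.

Now let $a(u,\cdot)=F\in V^*$. The form $a+\lambda(\cdot,\cdot)$ is coercive for large $\lambda$. If $u_0$ is its solution with data $F$, then $u-u_0$ has data $\mu=\lambda u_0$, and so $\|u\|_V\le C\|F\|$. The operator defined by $a$ is thus bounded below. It equals its transpose, since $a(u,\ov\phi)=a(\phi,\ov u)$, and is therefore an isomorphism.
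\end{proof}

For $g\in L^2(\Sigma)$, let $u_g\in V$ be the total field, defined by $a(u_g,\phi)=(g,\phi)_\Sigma$. The near-field operator on $L^2(\Sigma)$ is
\[
(\N g)(x)=u_g(x)-\int_\Sigma\Phi(x,y)g(y)\,ds(y)=\int_\Sigma u^{\rm s}(x,y)g(y)\,ds(y).
\]
Its kernel $u^{\rm s}$ is the scattered field of a point source and is smooth, so $\N$ is a Hilbert--Schmidt operator.

The incident field is not square integrable on $S$, so we alter its low frequencies. Define
\[
\Psi(x)=\Phi(x,0)-\Psi_0(x),\qquad
\Psi_0(x)=(2\pi)^{1-d}\int_{|\xi|\le2\kappa_1}\frac{\ii\cos(\beta_1x_d)}{2\beta_1}e^{\ii\xi\cdot x'}d\xi,
\]
and $v_g(x)=\int_\Sigma\Psi(x-y)g(y)\,ds(y)$. The function $\Psi_0$ solves the Helmholtz equation in $\R^d$. Since $\Phi$ has the symbol $\ii e^{\ii\beta_1|x_d|}/(2\beta_1)$, we have
\begin{equation}\label{symbol}
\hat v_g(\xi,x_d)=E(\xi,x_d)\hat g(\xi),\qquad
E(\xi,t)=\begin{cases}-\sin(\beta_1|t|)/(2\beta_1),&|\xi|\le2\kappa_1,\\
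e^{-|\beta_1||t|}/(2|\beta_1|),&|\xi|>2\kappa_1.\end{cases}
\end{equation}
Hence $\Psi$ is a real, even fundamental solution, and $v_g$ is in $H^1$ of every slab. Put
\[
[g]_K=\sup_{|\xi|\le K}|\hat g(\xi)|,\qquad\Phi_z=\Phi(\cdot,z)|_\Sigma .
\]
As $1/\beta_1$ is locally integrable, we have, locally uniformly in $z\notin\G_0$,
\begin{equation}\label{test}
|(g,\Phi_z)-v_g(z)|\le C[g]_{2\kappa_1}.
\end{equation}

Fix smooth cut-offs $0\le\chi,\chi_1\le1$ depending only on $x_d$. We take $\chi=1$ for $|x_d|\le\ell+2$ and $\chi=0$ for $|x_d|\ge\ell+3$. We take $\chi_1=1$ for $|x_d|\le\ell+3$, with support in $S$. With $r_g=2\chi'\pa_dv_g+\chi''v_g$ and $a_0(u,\phi)=(\nabla u,\nabla\phi)-\kappa_1^2(u,\phi)$,
\begin{equation}\label{a0}
a_0(\chi v_g,\phi)=(g,\phi)_\Sigma-(r_g,\phi),\qquad\phi\in H^1(S).
\end{equation}
In case (D), let $\Pi$ be the orthogonal projection of $H^1(\R^d)$ onto $H_0^1(\Om_1)^\perp$, and put $w_g=\Pi(\chi v_g)$ and $W_g=\chi_1w_g$. Note that $w_g=\chi v_g$ in $\Om_2$. Define
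\[
\begin{array}{llll}
{\rm(P)}&p_g=\chi v_g,&L_g(\phi)=(r_g+q1_{\Om_2}\chi v_g,\phi),&m(g)=\|\chi v_g\|_{L^2(\Om_2)},\\[1mm]
{\rm(D)}&p_g=\chi v_g-W_g,&L_g(\phi)=(r_g,\phi)+a_0(W_g,\phi),&m(g)=\|w_g\|_1.
\end{array}
\]
In both cases $p_g\in V$, $L_g\in V^*$ and $m(g)\ge\|\chi v_g\|_{L^2(\Om_2)}$.

\begin{theorem}\label{rep}
Let $B(g,h)=\int_{|\xi|\le2\kappa_1}\frac{\ii}{2\beta_1}\hat g\ov{\hat h}\,d\xi$. For $g,h\in L^2(\Sigma)$, the quantity $(\N g,h)+B(g,h)$ equals
\[
\begin{array}{ll}
q(\chi v_g,\chi v_h)_{\Om_2}+(r_g,\chi v_h)+\ov{L_h(\cG L_g)}&\text{in case (P)},\\[1mm]
-a_0(W_g,W_h)+(r_g,p_h)-(W_g,r_h)+\ov{L_h(\cG L_g)}&\text{in case (D)}.
\end{array}
\]
\end{theorem}

\begin{proof}
By \eqref{a0}, $a(p_g,\phi)=(g,\phi)_\Sigma-L_g(\phi)$, so $u_g=p_g+\cG L_g$. Since $p_h$ vanishes near $\pa S$, we have $a(\phi,p_h)=\ov{a(p_h,\phi)}=(\phi,h)_\Sigma-\ov{L_h(\phi)}$. Taking $\phi=\cG L_g$ gives
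\[
(\N g,h)+B(g,h)=(u_g-v_g,h)_\Sigma=(p_g-v_g,h)_\Sigma+L_g(p_h)+\ov{L_h(\cG L_g)}.
\]
In case (P) the first term on the right vanishes. In case (D) it equals $-a_0(W_g,\chi v_h)-(W_g,r_h)$ by \eqref{a0}. Inserting the definition of $L_g(p_h)$ proves both formulas.
\end{proof}

\section{The inverse scattering problem}\label{sec3}

We first show that only the leading terms in Theorem \ref{rep} matter. Call a seminorm $\rho$ on $L^2(\Sigma)$ \emph{negligible} if for every $\epsilon>0$ there are $K\ge2\kappa_1$ and $C$ such that
\[
\rho(g)\le\epsilon\,m(g)+C[g]_K\qquad\text{for all }g\in L^2(\Sigma).
\]
For $0<\eta\le1$ let $D_\eta=\{x_d<f(x')-\eta\}$. Fix $t_0\ge3\ell_0$ and let $T=\{\ell+2<|x_d|<t_0\}$.

\begin{lemma}\label{deep}
The seminorms $\|v_g\|_{H^1(T)}$ and $\|v_g\|_{H^1(D_\eta\cap S)}$ are negligible.
\end{lemma}

\begin{proof}
The frequencies $|\xi|\le K$ contribute at most $C[g]_K$ to $\|v_g\|_{H^1(T)}$. For $|\xi|>K$, $|t|>\ell+2$ and $-\ell-1<s<-\ell$, formula \eqref{symbol} gives
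\[
|\hat v_g(\xi,t)|\le e^{-|\beta_1|}|\hat v_g(\xi,s)|,\qquad|\pa_t\hat v_g(\xi,t)|=|\beta_1||\hat v_g(\xi,t)|.
\]
The layer $-\ell-1<x_d<-\ell$ lies in $\Om_2\cap\{\chi=1\}$. So these frequencies contribute at most $Cm(g)\sup_{|\xi|>K}(1+|\xi|)e^{-|\beta_1|}$, and the supremum tends to $0$ as $K\to\infty$. This proves the first claim. In particular, for suitable $K$,
\begin{equation}\label{below}
\|v_g\|_{L^2(\Om_2\cap\{x_d>-t_0\})}\le2m(g)+C[g]_K .
\end{equation}

Next, tile $\R^{d-1}$ by congruent cubes $Q_j$ so small that $f$ oscillates by less than $\eta/4$ on each doubled cube $2Q_j$. Let $f_j$ be the value of $f$ at the center of $Q_j$, and put
\begin{gather*}
Z_j^-=Q_j\times(f_j-2\ell_0,f_j-\ell_0),\qquad Z_j=Q_j\times(f_j-2\ell_0,f_j-3\eta/4),\\
Z_j^+=2Q_j\times(f_j-2\ell_0-1,f_j-\eta/4).
\end{gather*}
Then $Z_j^-\subset T$, and the $Z_j$ cover $D_\eta\cap S$ up to a null set. The $Z_j^+$ lie in $\Om_2\cap\{x_d>-t_0\}$ and have bounded overlap. For every $\epsilon_1>0$ there is $C_1$ such that all solutions of $\Delta v+\kappa_1^2v=0$ in $Z_j^+$ satisfy
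\[
\|v\|^2_{H^1(Z_j)}\le\epsilon_1\|v\|^2_{L^2(Z_j^+)}+C_1\|v\|^2_{L^2(Z_j^-)} .
\]
Otherwise there are solutions of norm one in $H^1(Z_j)$ that are bounded in $L^2(Z_j^+)$ and tend to zero in $L^2(Z_j^-)$. A subsequence converges in $C^1(\ov{Z_j})$ to a solution in $Z_j^+$ that vanishes in $Z_j^-$. By analyticity it is zero, a contradiction.

The triples $(Z_j^-,Z_j,Z_j^+)$ are translates of one another, so $C_1$ does not depend on $j$. Now sum over $j$. Make the first term small by \eqref{below} and the choice of $\epsilon_1$, and then apply the first claim to the second term.
\end{proof}

\begin{lemma}\label{layer}
The seminorm $\|L_g\|_{V^*}$ is negligible. In case (D), so is $\|w_g\|$.
\end{lemma}

\begin{proof}
We have $\|r_g\|\le C\|v_g\|_{H^1(T)}$. In case (P), the Sobolev inequality on vertical lines gives $\|\phi\|_{L^2(\Om_2\setminus D_\eta)}\le C\eta^{1/2}\|\phi\|_V$. Hence
\[
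\|L_g\|_{V^*}\le C\big(\eta^{1/2}m(g)+\|v_g\|_{L^2(D_\eta\cap S)}+\|v_g\|_{H^1(T)}\big).
\]
We choose $\eta$ small and apply Lemma \ref{deep}.

In case (D), write $w=w_g$. For $\phi\in V$ we have $(w,\chi_1\phi)_1=0$, and therefore
\[
a_0(W_g,\phi)=\big(w,\,2\chi_1'\pa_d\phi+(\chi_1''-(1+\kappa_1^2)\chi_1)\phi\big).
\]
It thus suffices to treat $\|w\|$. We use a translation argument in the manner of Savar\'e \cite{Sa}. Let $\psi=(1-\Delta)^{-1}w$, so that $\|\psi\|_1\le\|w\|$ and $\|\pa_d\psi\|_1\le\|w\|$. Put $\psi_1=\Pi\psi$ and $\psi_0=\psi-\psi_1$. The shift $\tau u(x)=u(x',x_d-\eta)$ is unitary on $H^1(\R^d)$ and maps $H_0^1(\Om_1)$ into itself. Hence
\[
\|\psi_0-\tau\psi_0\|_1^2=2\re(\psi_0,\psi_0-\tau\psi_0)_1=2\re(w,\psi_0-\tau\psi_0)\le2\eta\|w\|^2 .
\]
Also $\|\psi-\tau\psi\|_1\le\eta\|w\|$, so $\|\psi_1-\tau^{-1}\psi_1\|_1\le3\eta^{1/2}\|w\|$.

By uniform continuity of $f$, there is a bounded Lipschitz function $\zeta$ equal to $1$ on $D_{3\eta/4}$ and to $0$ outside $D_{\eta/2}$. The function $\tau((1-\zeta)w)$ vanishes for $x_d<f(x')+\eta/4$, so it lies in $H_0^1(\Om_1)$. Consequently
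\[
\|w\|^2=(\psi_1,w)_1=(\psi_1-\tau^{-1}\psi_1,w)_1+(\psi_1,\tau(\zeta w))_1 .
\]
Since $w=\chi v_g$ in $\Om_2$, this yields $\|w\|\le3\eta^{1/2}m(g)+C_\eta\|v_g\|_{H^1(D_{\eta/2}\cap S)}$. Lemma \ref{deep} completes the proof.
\end{proof}

\begin{theorem}\label{garding}
There are positive constants $c,C,K$ such that, for all $g,h\in L^2(\Sigma)$,
\begin{align}
|(\N g,h)|&\le C\,(m(g)+[g]_K)(m(h)+[h]_K),\label{upper}\\
\sigma\re(\N g,g)&\ge c\,m(g)^2-C[g]_K^2.\label{lower}
\end{align}
In case (P) they depend only on $\kappa_1,\kappa_2,\ell$ and the modulus of continuity of $f$.
\end{theorem}

\begin{proof}
By Theorem \ref{wp} and Lemmas \ref{deep} and \ref{layer}, there is a negligible $\rho$ such that $B(g,h)$ and all terms in Theorem \ref{rep} except the leading ones are bounded by $\rho(g)\rho(h)$. The leading terms are bounded by $Cm(g)m(h)$, which gives \eqref{upper}. For $h=g$, the leading term in case (P) is $q\,m(g)^2$. In case (D) we have $\Pi W_g=w_g$, and so
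\[
a_0(W_g,W_g)\ge m(g)^2-(1+\kappa_1^2)\|w_g\|^2 .
\]
Taking $\epsilon$ small in the definition of negligibility gives \eqref{lower}. In case (P), all constants above depend only on the stated quantities.
\end{proof}

The bandwidth $K$ and the constant $C$ in \eqref{lower} are not known in advance, so the correction must dominate every band. Fix any $\alpha>0$ and define
\[
(\PP g)(x)=\alpha\int_\Sigma e^{x\cdot y}g(y)\,ds(y),\qquad
{\bf A}=\PP+\sigma\re\N,\qquad \N_\#=|{\bf A}|+\PP ,
\]
where $\re\N=(\N+\N^*)/2$. In terms of the moments $g_\nu=\int_\Sigma y^\nu g\,ds$, with multi-indices $\nu$, we have $(\PP g,g)=\alpha\sum_\nu|g_\nu|^2/\nu!$. Thus $\PP$ is positive and injective. Expanding $e^{-\ii\xi\cdot y}$ and using the Cauchy--Schwarz inequality, we obtain for $n\ge0$
\begin{equation}\label{band}
[g]_K^2\le\frac1\alpha\sum_{j\ge n}\frac{K^{2j}}{j!}\,(\PP g,g)\qquad\text{if }g_\nu=0\text{ for }|\nu|<n .
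\end{equation}
Let $\cH g$ be the pair consisting of $\chi v_g|_{\Om_2}\in L^2(\Om_2)$ in case (P), or $w_g\in{\rm Range}(\Pi)$ in case (D), and the square-summable sequence $((\alpha/\nu!)^{1/2}g_\nu)_\nu$. Then
\[
\|\cH g\|^2=m(g)^2+(\PP g,g).
\]
The next result says that $\N_\#$ factorizes through $\cH$ with a coercive middle operator.

\begin{theorem}\label{equiv}
The operator ${\bf A}$ has finitely many negative eigenvalues. Both $(\N_\#g,g)$ and $|(\N g,g)|+(\PP g,g)$ lie between two positive multiples of $\|\cH g\|^2$.
\end{theorem}

\begin{proof}
By \eqref{band} with $n=0$, we have $[g]_K^2\le C(\PP g,g)$. So \eqref{upper} and \eqref{lower} give the claim about $|(\N g,g)|+(\PP g,g)$, as well as
\[
|({\bf A}g,h)|\le C\|\cH g\|\|\cH h\|,\qquad c\|\cH g\|^2\le({\bf A}g,g)+C(\PP g,g).
\]
Since ${\bf A}\le|{\bf A}|$, the second inequality is the lower bound for $\N_\#$.

For large $n$, \eqref{lower} and \eqref{band} show that ${\bf A}\ge0$ on $\{g:g_\nu=0\text{ for }|\nu|<n\}$, which has finite codimension. Hence ${\bf A}$ has finitely many negative eigenvalues $-s_j$, with orthonormal eigenfunctions $\phi_j$. For each of them, $s_j|(g,\phi_j)|=|({\bf A}g,\phi_j)|\le C\|\cH g\|$. Therefore
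\[
(|{\bf A}|g,g)=({\bf A}g,g)+2\sum_js_j|(g,\phi_j)|^2\le C\|\cH g\|^2 .\qedhere
\]
\end{proof}

It remains to see that entire functions cannot hide a singularity.

\begin{lemma}\label{reflect}
Let $z_d<0$, and let $u$ solve $\Delta u+\kappa_1^2u=0$ in an open set containing $\{x_d\ge0\}$ and $\{(z',t):z_d<t<0\}$. If $u$ agrees on $\Sigma$ with an entire function $F$ on $\C^{d-1}$, then $u(z',t)$ stays bounded as $t\downarrow z_d$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, the series
\[
u_0(x)=\sum_{j\ge0}\frac{(-1)^jx_d^{2j}}{(2j)!}(\Delta'+\kappa_1^2)^jF(x')
\]
converges locally uniformly on $\C^d$. It solves the Helmholtz equation and equals $F$ on $\G_0$. The difference $u-u_0$ is real analytic and vanishes on $\Sigma$, hence on $\G_0$. Its even part in $x_d$ has zero Cauchy data on $\G_0$, so $u-u_0$ is odd near $\G_0$. By analyticity in $t$,
\[
(u-u_0)(z',t)=-(u-u_0)(z',-t)\qquad\text{for }z_d<t<0,
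\]
and the right side is bounded.
\end{proof}

We can now state the main result. The operator $\N_\#$ is compact, positive and injective. Let $\lambda_j$ be its eigenvalues and $\psi_j$ an orthonormal basis of eigenfunctions.

\begin{theorem}\label{main}
Let $f$ be uniformly continuous and satisfy \eqref{f}. Consider case (P) with any $\kappa_1\ne\kappa_2$, or case (D) with any $\kappa_1$. Let $z_d<0$, and in case (D) let $z\notin\G$. For every $\alpha>0$ the following are equivalent:
\begin{enumerate}
\item[1)] $z\in\Om_2$;
\item[2)] $\Phi_z\in{\rm Range}(\N_\#^{1/2})$, that is, $\sum_j|(\Phi_z,\psi_j)|^2/\lambda_j<\infty$;
\item[3)] $\inf\{|(\N g,g)|+(\PP g,g):\ g\in L^2(\Sigma),\ (g,\Phi_z)=1\}>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The series in 2) equals $\sup_{g\neq0}|(g,\Phi_z)|^2/(\N_\#g,g)$. By Theorem \ref{equiv} and \eqref{test}, each of 2) and 3) is therefore equivalent to
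\begin{equation}\label{bound}
|v_g(z)|\le C\|\cH g\|\qquad\text{for all }g\in L^2(\Sigma).
\end{equation}
Let $z\in\Om_2$, and choose $r\le1$ such that the ball $B_r(z)$ lies in $\Om_2$. The interior estimate for the Helmholtz equation and \eqref{below}, with $t_0$ large, give
\begin{equation}\label{inside}
|v_g(z)|\le Cr^{-d/2}\|v_g\|_{L^2(B_r(z))}\le Cr^{-d/2}\|\cH g\| .
\end{equation}

Conversely, suppose that \eqref{bound} holds and $z\notin\Om_2$. By the Riesz theorem, $v_g(z)=(\cH g,(\rho,\tilde c))$ for some pair $(\rho,\tilde c)$ in the target space of $\cH$. Written with bilinear pairings, this reads
\[
v_g(z)=\langle\mu,v_g\rangle+\int_\Sigma Fg\,ds,\qquad F(y)=\sum_\nu c_\nu\frac{y^\nu}{\sqrt{\nu!}},\quad\sum_\nu|c_\nu|^2<\infty .
\]
Here $\mu=1_{\Om_2}\chi\ov\rho\in L^2$ in case (P), and $\mu=\chi(1-\Delta)\ov\rho\in H^{-1}$ in case (D). In the latter case $\mu$ vanishes in $\Om_1$ because $\rho\perp H_0^1(\Om_1)$. So in both cases $\mu$ is supported in $\ov{\Om_2}\cap S$. The function $F$ is entire, with $|F(y)|\le(\sum|c_\nu|^2)^{1/2}e^{|y|^2/2}$.

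Define $w=\Psi*\mu$ by $\hat w(\xi,\cdot)=E(\xi,\cdot)*\hat\mu(\xi,\cdot)$. For $|\xi|\le2\kappa_1$ the kernel $E$ is locally Lipschitz in $t$, uniformly in $\xi$. For $|\xi|>2\kappa_1$ it acts as the Fourier multiplier $(|\xi|^2+\xi_d^2-\kappa_1^2)^{-1}$. Hence $w$ is in $L^2$ of every slab and solves $\Delta w+\kappa_1^2w=-\mu$. In case (P) it is in $H^2$ of every slab, and so is continuous. In case (D) it is continuous at $z$, because $z\in\Om_1$.

As $E$ is even, $\langle\mu,v_g\rangle=\int_\Sigma wg\,ds$. Since $g$ is arbitrary,
\begin{equation}\label{split}
\Psi(\cdot-z)-w=F\qquad\text{on }\Sigma .
\end{equation}
The left side solves the Helmholtz equation in $\Om_1\setminus\{z\}$ and is unbounded as $z$ is approached from above. This contradicts Lemma \ref{reflect}.
\end{proof}

\begin{remark}
Condition 3) does not involve $\sigma$. The sign needed in 2) can be read from the data, because $\PP-\sigma\re\N$ has infinitely many negative eigenvalues. Otherwise \eqref{lower} gives $\|\cH g\|^2\le C(\PP g,g)$ on a subspace of some finite codimension $n$. By \eqref{inside} and the Riesz theorem, for each $z\in\Om_2$ the function $\Psi(\cdot-z)|_\Sigma$ is then entire modulo a fixed $n$-dimensional space. So for $n+1$ points on different vertical lines, some nontrivial combination of these functions is entire. This contradicts Lemma \ref{reflect}.
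\end{remark}

\begin{remark}
In case (P), let unknown inhomogeneities or obstacles be buried in a compact set $O\subset\Om_2$, and assume that the forward problem remains well posed as in Theorem \ref{wp}. Then Theorem \ref{main} still holds. To see this, enlarge $\ell$ so that $O\subset\{x_d>-\ell\}$. Choose a real $\zeta$ that vanishes near $O$, with $1-\zeta\in C_0^\infty(\Om_2\cap\{x_d>-\ell\})$, and take $p_g=\zeta\chi v_g$. The proof of Theorem \ref{rep} applies, since $p_g$ vanishes near $O$. The new terms in $L_g$ and $L_g(p_h)$ involve $v_g$ and $v_h$ only on ${\rm supp}(1-\zeta)$, which lies in some $D_\eta\cap S$. They are negligible by Lemma \ref{deep}, and the remaining arguments are unchanged.
\end{remark}

The correction cannot be dropped from 3), or replaced by one of finite rank.

\begin{theorem}\label{needed}
In case (P), let $f\equiv-b$ and $\kappa_2>\kappa_1$. Then $\re(e^{\ii\theta}\N)$ has infinitely many negative eigenvalues for every $\theta\in\R$. If $\PP$ is replaced by a nonnegative operator $\PP_0$ of finite rank, the infimum in 3) vanishes for all but finitely many $z$.
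\end{theorem}

\begin{proof}
For the plane,
\[
(\N g,g)=\int n(\xi)|\hat g(\xi)|^2d\xi,\qquad n=\frac{\ii}{2\beta_1}\,\frac{\beta_1-\beta_2}{\beta_1+\beta_2}\,e^{2\ii\beta_1b}.
\]
The direction $n/|n|$ tends to $-\ii$ as $|\xi|\uparrow\kappa_1$ and to $-1$ as $|\xi|\downarrow\kappa_1$. It equals $\ii$ where $|\beta_1|=\beta_2$, and $1$ for $|\xi|>\kappa_2$. Hence $\re(e^{\ii\theta}n)<0$ on a nonempty open set.

The functions $\hat g$ are dense in $L^2(|n|d\xi)$. Indeed, if $\psi$ is orthogonal to them, then $\psi|n|e^{c|\xi|}$ is integrable for small $c>0$. The inverse transform of $\psi|n|$ is thus analytic and vanishes on $\Sigma$, so $\psi=0$. It follows that $\re(e^{\ii\theta}\N)$ is negative definite on subspaces of arbitrarily large dimension.

On any subspace of finite codimension, the values $(\N h,h)$ form a convex cone by the Toeplitz--Hausdorff theorem. This cone lies in no closed half-plane, so it is $\C$. The functions $\Phi_z$ with $z_d<0$ are linearly independent by Lemma \ref{reflect}, so only finitely many lie in ${\rm Range}(\PP_0)$. For any other $z$, take $g_0\in\ker\PP_0$ with $(g_0,\Phi_z)=1$. Then take $h\in\ker\PP_0$, orthogonal to $\Phi_z$, $\N g_0$ and $\N^*g_0$, with $(\N h,h)=-(\N g_0,g_0)$. The functional in 3) vanishes at $g_0+h$.
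\end{proof}

Theorem \ref{main} leads to the following procedure. Let $\N^\delta$ be a measured operator with $\|\N^\delta-\N\|_{\rm HS}\le\delta$, which means that the error in $u^{\rm s}$ is at most $\delta$ in $L^2(\Sigma\times\Sigma)$. A suitable cut-off value is given in Theorem \ref{noise}.

\begin{algorithm}[ht]
\caption{Reconstruction of a globally rough interface}
\begin{itemize}
\item Fix $\alpha>0$ and form $\N_\#^\delta=|\PP+\sigma\re\N^\delta|+\PP$.
\item For each sampling point $z$, solve $(\N^\delta_\#+2\delta I)g_z=\Phi_z$ and put ${\rm Ind}_\delta(z)=(g_z,\Phi_z)$.
\item Assign $z$ to $\Om_2$ if ${\rm Ind}_\delta(z)$ does not exceed the cut-off value.
\end{itemize}
\end{algorithm}

\section{Noisy data and stability}\label{sec4}

In this section $d=2$ and we consider case (P). Let $\mathcal F$ be the set of profiles that satisfy \eqref{f} and have Lipschitz constant at most $L>0$. For small $\delta>0$ put
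\[
\vartheta=\frac2\pi\arctan\frac1L\in(0,1),\qquad\vep=|\ln\delta|^{-\vartheta}\le1 .
\]
Let $Z$ be a compact subset of $\{x_2<0\}$. Unless stated otherwise, constants are uniform over $f\in\mathcal F$, $z\in Z$ and $\delta$. By \eqref{inside} and \eqref{test},
\begin{equation}\label{in2}
|(g,\Phi_z)|\le Cs^{-1}\|\cH g\|\qquad\text{if }z_2\le f(z_1)-s,\quad0<s\le1 .
\end{equation}
The next lemma is a quantitative converse. Combining singular solutions with propagation of smallness is a classical route to logarithmic stability; see \cite{AD}.

\begin{lemma}\label{cone}
Let $\Lambda\ge1$ and $z\in Z$. If
\[
|(g,\Phi_z)|\le\Lambda\vep^{-1}(\|\cH g\|^2+\delta\|g\|^2)^{1/2}\qquad\text{for all }g\in L^2(\Sigma),
\]
then $z_2\le f(z_1)+C\vep$, where $C$ also depends on $\Lambda$.
\end{lemma}

\begin{proof}
Put $s=z_2-f(z_1)\le\ell$ and $X=s/\vep$. We may assume $X\ge1$. The argument that gave \eqref{split} now gives $\Psi(\cdot-z)-w-F=\Theta$ on $\Sigma$, where $w=\Psi*\mu$ and
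\[
\|\mu\|\le C/\vep,\qquad|F(t)|\le Ce^{|t|^2/2}/\vep,\qquad\|\Theta\|_{L^2(\Sigma)}\le C\delta^{1/2}/\vep .
\]
Choose $R$ with $\Sigma\cup Z\subset B_R(0)$. Multiply $w+\Psi_0(\cdot-z)$ by a fixed compactly supported cut-off equal to $1$ on $B_{4R}(0)$, and write the product as a volume potential. Then
\begin{equation}\label{theta}
\Theta=\Phi(\cdot,z)-\int\Phi(\cdot,y)\tilde\mu(y)\,dy-F\qquad\text{on }\Sigma .
\end{equation}
Here $\|\tilde\mu\|\le C/\vep$, and $\tilde\mu$ is supported in a fixed bounded part of $\ov{\Om_2}\cup\{|y|\ge4R\}$.

Identify $\R^2$ with $\C$. With $b_0=\frac12\min(b,\min_Z|z_2|)$, define the sector and the rectangle
\begin{align*}
U&=\{z+\ii re^{\ii\phi}:0<r<|z_2|,\ |\phi|<\pi\vartheta/2\},\\
\mathcal R&=\{t:|\re t|<2R,\ |\im t|<b_0\}.
\end{align*}
By the Lipschitz condition, $U$ has distance at least $cs$ from the support of $\tilde\mu$ and from its mirror image in the real axis. For real $t$,
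\[
\Phi(t,y)=J_1(\varpi)\ln\varpi+J_2(\varpi),\qquad\varpi=(t-y)(t-\ov y),
\]
where $J_1,J_2$ are entire functions and $J_1(0)=-1/(4\pi)$. Continue the logarithm in $t$ with cuts along rays issuing from $y$ and $\ov y$. If $y\in\ov{\Om_2}\cup\{z\}$ we take vertical rays pointing away from the real axis, and otherwise outward radial rays. The cuts miss $U\cup\mathcal R$, and there
\[
|\pa_t^2\Phi(t,y)|\le C(|t-y|^{-2}+|t-\ov y|^{-2}).
\]
So \eqref{theta} extends $\Theta$ holomorphically to $U\cup\mathcal R$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
|\Theta''(t)-\pa_t^2\Phi(t,z)|\le C/(\vep s)\qquad\text{in }U .
\end{equation}
Moreover, $(t-z)^2\pa_t^2\Phi(t,z)$ is bounded in $U$ and tends to $1/(4\pi)$ as $t\to z$, uniformly in $z$.

In $\mathcal R$ we have $|\Theta|\le C/\vep$. By Cauchy's estimates and interpolation, $|\Theta|\le C\delta^{1/4}/\vep$ on a fixed subinterval of $\Sigma$. The two-constants theorem then gives $|\Theta''|\le C\delta^{c}/\vep$ for $|\re t|\le3R/2$ and $|\im t|\le b_0/2$. This set contains the arc $\gamma=\{z+\ii|z_2|e^{\ii\phi}:|\phi|\le\phi_0\}$ of $\pa U$ for a fixed $\phi_0>0$. Put
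\[
G(t)=(t-z)^2\,\Theta''(t)\Big(1+\frac{t-z}{\ii s}\Big)^{-2}.
\]
In $U$ we have $|1+(t-z)/(\ii s)|\ge\max(1,|t-z|/s)$. Hence $|G|\le CX$ in $U$ by \eqref{second}, and $|G|\le CX\delta^c$ on $\gamma$.

The map $t\mapsto((t-z)/(\ii|z_2|))^{1/\vartheta}$ sends $U$ onto a half-disc. By Hopf's lemma, the harmonic measure of $\gamma$ at $z+\ii r$ is therefore at least $cr^{1/\vartheta}$ for $0<r\le|z_2|/2$. A second use of the two-constants theorem yields
\[
|G(z+\ii r)|\le CX\exp\big(-c(r/\vep)^{1/\vartheta}\big).
\]
Take $r=c_1\sqrt{s\vep}\le c_1s$ with a small fixed $c_1\le1$. Then \eqref{second} gives
\[
4|G(z+\ii r)|\ge\frac1{8\pi}-Cc_1^2\ge\frac1{16\pi}.
\]
Thus $1\le CX\exp(-cX^{1/(2\vartheta)})$, which forces $X\le C$.
\end{proof}

\begin{theorem}\label{noise}
Let $f\in\mathcal F$. There is a constant $C$, which may depend on $f$, such that for all small $\delta$ and all $z\in Z$,
\begin{align*}
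z_2\le f(z_1)-C|\ln\delta|^{-\vartheta}&\ \Longrightarrow\ {\rm Ind}_\delta(z)\le|\ln\delta|^{2\vartheta},\\
z_2>f(z_1)+C|\ln\delta|^{-\vartheta}&\ \Longrightarrow\ {\rm Ind}_\delta(z)>|\ln\delta|^{2\vartheta}.
\end{align*}
\end{theorem}

\begin{proof}
Let $A_1,A_2$ be self-adjoint Hilbert--Schmidt operators with eigensystems $(a_j,e_j)$ and $(a_k',e_k')$. Then we have the well-known inequality
\[
\big\||A_1|-|A_2|\big\|^2_{\rm HS}=\sum_{j,k}(|a_j|-|a'_k|)^2|(e_j,e'_k)|^2\le\|A_1-A_2\|^2_{\rm HS}.
\]
Hence $\N_\#+\delta I\le\N_\#^\delta+2\delta I\le\N_\#+3\delta I$. By Theorem \ref{equiv}, ${\rm Ind}_\delta(z)$ is comparable to
\[
\sup_{g\ne0}\frac{|(g,\Phi_z)|^2}{\|\cH g\|^2+\delta\|g\|^2}.
\]
The first implication follows from \eqref{in2} with $s$ a large multiple of $\vep$. The second follows from Lemma \ref{cone}.
\end{proof}

The same estimates give a stability result that is uniform over $\mathcal F$. Lower bounds for bounded scatterers are known from entropy arguments \cite{DR}. Here an explicit pair of gratings suffices.

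\begin{theorem}\label{stab}
Let $R_0>0$. There are $c,C>0$ such that the following hold for all small $\delta$.
\begin{enumerate}
\item[1)] If $f,\tilde f\in\mathcal F$ and $\|\N-\tilde\N\|\le\delta$, then $\sup_{|x_1|\le R_0}|f-\tilde f|\le C|\ln\delta|^{-\vartheta}$.
\item[2)] There are $f,\tilde f\in\mathcal F$ with $\|\N-\tilde\N\|_{\rm HS}\le\delta$ and $\sup_{|x_1|\le R_0}|f-\tilde f|\ge c|\ln\delta|^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{lower} to $f$ and \eqref{upper} to $\tilde f$. This gives $\|\cH g\|^2\le C(\|\tilde\cH g\|^2+\delta\|g\|^2)$ with a uniform constant. By \eqref{in2}, the point $z=(z_1,f(z_1)-\vep)$ with $|z_1|\le R_0$ satisfies the hypothesis of Lemma \ref{cone} for $\tilde f$. Hence $f(z_1)-\tilde f(z_1)\le C\vep$, and 1) follows by symmetry.

For 2), take $f_\pm(x_1)=-(b+\ell)/2\pm L\eta\sin(x_1/\eta)$ with $\eta$ small. Let $\mathcal E_\pm(g,h)$ be the corresponding expressions in Theorem \ref{rep}. They involve $v_g$ and $v_h$ only for $b\le|x_2|\le\ell_0$. By \eqref{symbol}, they are defined for all densities on $\G_0$ for which the right side of
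\[
|\mathcal E_\pm(g,h)|\le C\|e^{-b|\xi|/2}\hat g\|\,\|e^{-b|\xi|/2}\hat h\|
\]
is finite, and they satisfy this bound uniformly in $\eta$.

The form $\mathcal E_+$ is invariant under translation by $2\pi\eta$. On the band $|\xi|<1/(2\eta)$ it is thus given by an operator that commutes with multiplication by $e^{2\pi\ii\eta\xi}$. The integer powers of this function span a weak-$*$ dense subspace of $L^\infty$ of the band. So on the band $\mathcal E_+$ is invariant under all translations. Since $\mathcal E_-$ is the translate of $\mathcal E_+$ by $\pi\eta$, the two forms agree there.

Taking point masses for $g$ and $h$, only frequencies $|\xi|\ge1/(2\eta)$ contribute to the difference, and we get $|u^{\rm s}_+-u^{\rm s}_-|\le Ce^{-b/(4\eta)}$ on $\Sigma\times\Sigma$. On the other hand, $\sup_{|x_1|\le R_0}|f_+-f_-|=2L\eta$. Choosing $\eta=b/(8|\ln\delta|)$ proves 2).
\end{proof}

\section{Conclusion}

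We have shown that one operator, formed from point-source data on a finite aperture, characterizes a whole globally rough interface or sound-soft surface at every wavenumber. For Lipschitz interfaces in two dimensions the regularized test converges at a logarithmic rate, and no method can be uniformly better than logarithmic.

Several questions remain. Theorem \ref{needed} rules out the uncorrected variational test, but we have not decided whether the Picard test holds for the uncorrected operator $|\re\N|+|\im\N|$. The exponents $\vartheta$ and $1$ in Theorem \ref{stab} agree only in the limit $L\to0$. The test finds the interface in the presence of buried objects, but unlike the method of \cite{LYZ2} for local perturbations it does not image these objects. Finally, we have not tested the algorithm numerically.

\begin{thebibliography}{99}
\bibitem{AD} G. Alessandrini and M. Di Cristo, Stable determination of an inclusion by boundary measurements, SIAM J. Math. Anal. 37 (2005), 200--217.
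\bibitem{AH} L. Audibert and H. Haddar, The generalized linear sampling method for limited aperture measurements, SIAM J. Imaging Sci. 10 (2017), 845--870.
\bibitem{CM05} S.N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.
\bibitem{CZ99} S.N. Chandler-Wilde and B. Zhang, Scattering of electromagnetic waves by rough interfaces and inhomogeneous layers, SIAM J. Math. Anal. 30 (1999), 559--583.
\bibitem{DR} M. Di Cristo and L. Rondi, Examples of exponential instability for inverse inclusion and scattering problems, Inverse Problems 19 (2003), 685--701.
\bibitem{DLLY} M. Ding, J. Li, K. Liu and J. Yang, Imaging of local rough surfaces by the linear sampling method with near-field data, SIAM J. Imaging Sci. 10 (2017), 1579--1602.
\bibitem{Fu} T. Furuya, A modification of the factorization method for scatterers with different physical properties, arXiv:1802.05404.
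\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, Anal. PDE 12 (2019), 1741--1771.
\bibitem{HYZZ} G. Hu, J. Yang, B. Zhang and H. Zhang, Near-field imaging of scattering obstacles with the factorization method, Inverse Problems 30 (2014), 095005.
\bibitem{KG} A. Kirsch and N. Grinberg, The Factorization Method for Inverse Problems, Oxford University Press, 2008.
\bibitem{KL} A. Kirsch and X. Liu, A modification of the factorization method for the classical acoustic inverse scattering problems, Inverse Problems 30 (2014), 035013.
\bibitem{Le} A. Lechleiter, Factorization Methods for Photonics and Rough Surfaces, PhD thesis, Universit\"at Karlsruhe, 2008.
\bibitem{LR10} A. Lechleiter and S. Ritterbusch, A variational method for wave scattering from penetrable rough layers, IMA J. Appl. Math. 75 (2010), 366--391.
\bibitem{LYZ1} J. Li, J. Yang and B. Zhang, A linear sampling method for inverse acoustic scattering by a locally rough interface, arXiv:2008.01353.
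\bibitem{LYZ2} J. Li, J. Yang and B. Zhang, Near-field imaging of a locally rough interface and buried obstacles with the linear sampling method, arXiv:2009.00379.
\bibitem{LLZ} X. Liu, Y. Liu and H. Zhang, A time-domain direct sampling method for inverse scattering problems by rough surfaces, arXiv:2611.35675.
\bibitem{LZZ} X. Liu, B. Zhang and H. Zhang, A direct imaging method for inverse scattering by unbounded rough surfaces, arXiv:1801.06280.
\bibitem{LZ} Y. Lu and B. Zhang, Direct and inverse scattering problem by an unbounded rough interface with buried obstacles, arXiv:1610.03515.
\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{WY} C. Wu and J. Yang, Direct and inverse acoustic scattering by global rough surfaces, arXiv:2406.06129.
\end{thebibliography}

\end{document}
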